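\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{examples}{Example}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Sharp conditions for eigenvalue confinement in the sine-Gordon scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering problem for the sine-Gordon equation in laboratory coordinates is not self-adjoint, so its eigenvalues are hard to locate. Bronski and Johnson showed that for initially stationary data they lie on the unit circle, are simple, and can be counted exactly, provided the potential $u$ is a monotone kink of charge $\pm1$ or a single hump of height at most $\pi$. We determine all the shapes for which such a theorem holds. Let $u$ be continuous, with $u(-\infty)=0$ and $\sin(u/2)\in L^1(\RM)$, and suppose that, up to sign, either
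\begin{itemize}
\item[(i)] $u$ has charge $0$, $0\le u\le\pi$, and $\sum_j(-1)^{j-1}\cot(u(x_j)/2)\ge0$ for every odd number of points $x_1<\dots<x_n$ at which $u\neq0$, or
\item[(ii)] $u$ is monotone with charge $1$.
\end{itemize}
Then all three conclusions hold. Condition (i) allows any number of humps. For every other nonconstant $u$, each of the three conclusions fails after a suitable increasing change of the variable $x$. In particular the height $\pi$ cannot be raised, although numerical evidence had pointed to $2\pi$. We show that $2\pi$ is instead the threshold for sufficiently wide potentials. The same proofs give the sharp form of the Klaus-Shaw theorem for the Zakharov-Shabat problem, and show that a positive potential with finitely many humps has only imaginary eigenvalues in the semiclassical regime, as conjectured by Hatzizisis and Kamvissis.
\end{abstract}

\section{Introduction}

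We study the forward scattering problem for the sine-Gordon equation
\[
u_{xx}-u_{tt}=\sin u,
\]
with data prescribed at $t=0$. The equation is integrable, and its solitons correspond to the eigenvalues $z$ of the problem \cite{Kaup,FT}
\begin{multline}\label{FT}
\Phi_x=\frac14\Big(z-\frac1z\Big)\cos\frac u2\begin{pmatrix}-i&0\\0&i\end{pmatrix}\Phi
+\frac14\Big(z+\frac1z\Big)\sin\frac u2\begin{pmatrix}0&i\\i&0\end{pmatrix}\Phi\\
-\frac{u_t}4\begin{pmatrix}0&1\\-1&0\end{pmatrix}\Phi
\end{multline}
on $L^2(\RM)$. Eigenvalues on the unit circle give solitons at rest, and the others give moving solitons. In characteristic coordinates the role of \eqref{FT} is played by the Zakharov-Shabat system
\begin{equation}\label{zs}
v_1'=-i\zeta v_1+qv_2,\qquad v_2'=i\zeta v_2-qv_1,
\end{equation}
which we consider for real $q$. Two earlier results are our starting point.

The first is the theorem of Klaus and Shaw \cite{KS1,KS2}: when $q$ has a single hump, the eigenvalues of \eqref{zs} are imaginary and simple, and $\|q\|_{L^1}$ determines their number. Klaus and Shaw also gave potentials with two humps and non-imaginary eigenvalues. In the semiclassical limit, Hirota and Wittsten \cite{HW} showed for analytic $q$ that the eigenvalues are imaginary near energy levels at which $q$ looks like one hump, or like two humps when $q$ is even. Hatzizisis and Kamvissis \cite[Hypothesis 4.3]{HK} conjectured that in this limit all the eigenvalues of a positive multi-humped potential are imaginary, and took this as a hypothesis in their WKB analysis.

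The second is the theorem of Bronski and Johnson \cite{BJ} for \eqref{FT} with $u_t=0$, which followed an exactly solvable example of Buckingham and Miller \cite{BM}. It says that the eigenvalues lie on the unit circle, are simple, and are counted by $\|\sin(u/2)\|_{L^1}$, if $u$ is a monotone kink of charge $\pm1$ or a single hump of height at most $\pi$. On the basis of numerical experiments, Bronski and Johnson expected the result for kinks to be sharp, and suggested that the result for humps might extend to all heights below $2\pi$.

The hypotheses of both theorems concern only the \emph{shape} of the potential: they are unaffected by an increasing change of the variable $x$. In this paper we find the weakest hypothesis of this kind (Theorem \ref{main}). The monotone kinks of charge $\pm1$ turn out to be the only kinks allowed. For charge $0$, however, a single hump is not needed. If $u$ is positive and has finitely many extrema, the necessary and sufficient condition is
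\begin{equation}\label{humps}
\sum_{\text{local minima}}\cot\frac u2\ \le\sum_{\text{local maxima}}\cot\frac u2 .
\end{equation}
For one hump this reads $\max u\le\pi$, so the extension to $2\pi$ is false. Two weaker forms of it are true. For a hump of height $\pi+2\delta<2\pi$, eigenvalues can leave the circle only within an angle $\delta$ of the real axis (Theorem \ref{sector}). And for a potential with values in $(0,2\pi)$ and monotone tails, all three conclusions hold for $u(x/\ell)$ once $\ell$ is large (Theorems \ref{wide} and \ref{count}). The corresponding results for \eqref{zs} are in Theorem \ref{zsthm}.

We use the Krein signature introduced for \eqref{FT} in \cite{BJ}, the multipliers $1/q$ and $\cot(u/2)$ of \cite{KS1,BJ}, and the counting by Pr\"ufer angles of \cite{KS2,BJ}. The main new step is to split the multiplier into two monotone functions, each defined on the whole support, instead of cutting the line at the top of a hump.

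Some terminology is needed. A \emph{potential} is a nonconstant continuous real function $u$ with $\sin(u/2)\in L^1(\RM)$, $u(-\infty)=0$ and $u(+\infty)=2\pi Q$. The integer $Q$ is its \emph{topological charge}. A \emph{reparametrization} of $u$ is a potential $u\circ h$, where $h$ is a smooth increasing diffeomorphism of $\RM$ that is affine near $+\infty$ and near $-\infty$. The dilations $u_\ell(x)=u(x/\ell)$, $\ell>0$, are examples. Except in Remark \ref{velocity} we take $u_t=0$.

\section{Preliminaries}

Write
\[
C=\cos\frac u2,\quad S=\sin\frac u2,\quad z=e^{i\theta},\quad s=\sin\theta,\quad c=\cos\theta,
\]
where $\theta$ is complex. With $\Phi=(y_1,iy_2)^T$, problem \eqref{FT} becomes
\begin{equation}\label{sys}
y_1'=\tfrac12(sCy_1-cSy_2),\qquad y_2'=\tfrac12(cSy_1-sCy_2).
\end{equation}
Replacing $u$ by $-u$ or $u+2\pi$, or $z$ by $-z$, amounts to a constant change of basis. For real $z$ the length $|y|$ is constant, so there are no real eigenvalues. We therefore consider only the upper half plane, $0<\RE\theta<\pi$, where $\RE s>0$. The unit circle corresponds to real $\theta$.

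Let $\omega_Q=\pi/2$ for even $Q$ and $\omega_Q=0$ for odd $Q$. The Jost solutions are defined by
\[
\lim_{x\to-\infty}e^{-sx/2}y^-=(1,0)^T,\qquad
\lim_{x\to+\infty}e^{sx/2}y^+=(\cos\omega_Q,\sin\omega_Q)^T .
\]
The eigenvalues are the zeros of the analytic function $E(\theta)=\det(y^-,y^+)$, and the multiplicity of an eigenvalue is the order of the zero. The standard facts about $y^\pm$ that we use are in the Appendix. Put
\[
I=\int_\RM S\,dx,\qquad
\mathcal N(u)=\#\{n\in\ZM:\ n\not\equiv Q \ ({\rm mod}\ 2),\ |n|\pi<|I|\}.
\]
The three conclusions of \cite{BJ} are the following.
\begin{itemize}
\item[(P1)] Every eigenvalue lies on the unit circle.
\item[(P2)] Every eigenvalue is simple.
\item[(P3)] There are exactly $\mathcal N(u)$ eigenvalues in the upper half plane.
\end{itemize}

If $0\le u\le2\pi$, so that $Q\in\{0,1\}$, we set
\[
J=\{x:0<u(x)<2\pi\},\qquad V=\frac CS=\cot\frac u2\quad\text{on }J.
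\]
We say that $u$ has \emph{one cell} if $0\le u\le 2\pi$ and $J$ is an interval $(x_-,x_+)$, possibly unbounded. In that case $u=0$ to the left of $J$ and $u=2\pi Q$ to the right of it. We call $u$ \emph{admissible} if, after possibly replacing $u$ by $-u$, we have $0\le u\le2\pi$ and
\begin{equation}\label{alt}
\sum_{j=1}^n(-1)^{j-1}V(x_j)\ge0
\quad\text{for all $x_1<\dots<x_n$ in $J$ with $n\not\equiv Q$ (mod 2).}
\end{equation}
Reparametrization preserves admissibility. The next lemma describes the admissible potentials.

\begin{lem}\label{structure}
Let $0\le u\le2\pi$. If $Q=1$, then \eqref{alt} holds if and only if $u$ is nondecreasing. If $Q=0$, then \eqref{alt} holds if and only if $u$ has one cell and
\begin{equation}\label{split}
V=f+g\ \text{ on }J,\qquad f\ge0\text{ nonincreasing},\quad g\ge0\text{ nondecreasing}.
\end{equation}
\end{lem}

\begin{proof}
For $Q=1$, the case $n=2$ says that $u$ is nondecreasing on $J$, and hence on $\RM$ by continuity. The converse is clear.

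Let $Q=0$. An alternating sum of odd length of a nonnegative monotone function is nonnegative, so \eqref{split} implies \eqref{alt}. Now assume \eqref{alt}. The case $n=1$ gives $u\le\pi$. If $u$ vanished between two points $x_1<x_3$ of $J$, we could choose $x_2\in J$ between them with $V(x_2)$ arbitrarily large, contradicting the case $n=3$. So $J$ is an interval. Define
\[
f(x)=\inf\Big\{\sum_{j=1}^n(-1)^{j-1}V(x_j):\ n\text{ odd},\ x_-<x_1\le\dots\le x_n\le x\Big\}.
\]
Repeated points cancel in pairs, so $f\ge0$. Clearly $f$ is nonincreasing and $f\le V$. For $x<x'$, appending the points $x,x'$ to a competitor for $f(x)$ shows that $f(x')\le f(x)-V(x)+V(x')$. Thus $g=V-f$ is nondecreasing.
\end{proof}

\begin{rem}\label{finite}
Let $u$ have one cell and charge $0$, and be piecewise monotone with finitely many extreme values. Then $u$ is admissible if and only if \eqref{humps} holds for its extrema in $J$. Necessity is a case of \eqref{alt}. For sufficiency, let $g(x)$ be the total increase of $V$ on $(x_-,x]$. Then $f=V-g$ is nonincreasing, and beyond the last maximum of $u$ it equals the right side of \eqref{humps} minus the left side. For instance, two humps of height $a<\pi$ separated by a minimum $b>0$ are admissible exactly when $\tan(b/2)\ge\frac12\tan(a/2)$.
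\end{rem}

\section{Symmetries and Signatures}

The substitution $\theta\to\pi-\theta$, $y_2\to-y_2$ preserves \eqref{sys}. Hence the eigenvalues on the unit circle are symmetric about the imaginary axis. We now turn to the signature associated with reflection across the circle. Write $\theta=\alpha+i\beta$, so that $\alpha=\arg z$, and put
\[
\sigma=\sin\alpha\cosh\beta>0,\qquad \nu=\cos\alpha\cosh\beta,\qquad \epsilon=\tanh\beta .
\]
Then $s=\sigma+i\epsilon\nu$, $c=\nu-i\epsilon\sigma$ and $\sigma^2+\nu^2\ge1$. For an eigenfunction $y$ let
\[
A=|y_1|^2,\quad B=|y_2|^2,\quad N=A+B,\quad Z=A-B,\quad X+iY=\bar y_1y_2,
\]
so that $N^2=Z^2+4X^2+4Y^2$. From \eqref{sys},
\begin{equation}\label{flux}
\begin{aligned}
N'&=\sigma(CZ-2\epsilon SY),&\qquad Z'&=\sigma CN-2\nu SX,\\
2X'&=\nu(SZ+2\epsilon CY),& 2Y'&=-\epsilon(\sigma SN+2\nu CX).
\end{aligned}
\end{equation}
Define
\[
L(x)=\int_{-\infty}^x(\sigma SN+2\nu CX)\,dx,\qquad K=L(+\infty).
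\]
Up to a nonzero factor, $K$ is the Krein signature of \cite{BJ}. The first and last equations of \eqref{flux} give
\begin{equation}\label{basic}
|N'|\le\sigma N,\qquad 2Y=-\epsilon L .
\end{equation}

For real $\theta\in[0,\pi)$ the Jost solutions are real. Write $y^\pm=|y^\pm|(\cos\eta^\pm,\sin\eta^\pm)^T$, with $\eta^-(-\infty)=0$ and $\eta^+(+\infty)=\omega_Q$. Both angles solve
\begin{equation}\label{prufer}
\eta'=\tfrac12(cS-sC\sin2\eta).
\end{equation}
Set
\[
\Delta(\theta)=\eta^-(0)-\eta^+(0)+\omega_Q,\qquad \Lambda=\omega_Q+\pi\ZM .
\]
We call the elements of $\Lambda$ \emph{levels}. Since $E=|y^-(0)||y^+(0)|\sin(\omega_Q-\Delta)$, a point $e^{i\theta}$ with $0<\theta<\pi$ is an eigenvalue exactly when $\Delta(\theta)$ is a level. It is simple exactly when, in addition, $\dot\Delta(\theta)\ne0$, where the dot denotes $\partial_\theta$. Solving \eqref{prufer} at the two ends of the first quadrant gives
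\begin{equation}\label{ends}
\Delta(0)=I/2,\qquad\Delta(\pi/2)=0 .
\end{equation}
The following lemma is essentially contained in \cite{BJ}.

\begin{lem}\label{krein}
If an eigenfunction has $K>0$, then the eigenvalue lies on the unit circle and is simple, and $\dot\Delta<0$ there.
\end{lem}

\begin{proof}
Letting $x\to\infty$ in \eqref{basic} gives $\epsilon K=0$, so $\theta$ is real. For $y=y^\pm$ we have $N\dot\eta=\det(y,\dot y)$, and by \eqref{sys}
\[
\det(y,\dot y)'=-\tfrac12(sSN+2cCX).
\]
Integrate over $(-\infty,0)$ for $y^-$ and over $(0,\infty)$ for $y^+$. As $y^+$ is a multiple of $y^-$, we obtain $\dot\Delta=-K/(2N(0))$.
\end{proof}

For the rest of this section $u$ has one cell. Outside $J$ we have $S=0$ and one component of $y$ vanishes, so $L(x_-)=0$ and $L(x_+)=K$. On $J$ put $R=1/S$. Then \eqref{flux} and \eqref{basic} give
\begin{gather}
L'=\sigma RN-VZ',\label{key}\\
2X'=\nu ST,\qquad\text{where}\quad T=Z+2\epsilon VY=Z-\epsilon^2VL.\label{osc}
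\end{gather}
Since $|V|<R$, the function
\[
\rho=\sigma RN-|V||N'|
\]
is positive on $J$. The next lemma is the source of all our positivity results.

\begin{lem}\label{mono}
Suppose that on a subinterval of $J$ we have $V=f+g$, with $f$ nonincreasing, $g$ nondecreasing and $fg\ge0$. Then
\[
G=L-2fB+2gA
\]
is strictly increasing on that subinterval.
\end{lem}

\begin{proof}
We have $Z=N-2B=2A-N$ and $|f-g|\le|V|$. So \eqref{key} gives
\[
L'=2fB'-2gA'+(g-f)N'+\sigma RN\ \ge\ 2fB'-2gA'+\rho .
\]
Integrating by parts in the Stieltjes sense, we find for $a<b$ that
\[
G(b)-G(a)\ge-2\int_a^bB\,df+2\int_a^bA\,dg+\int_a^b\rho\,dx>0 .\qedhere
\]
\end{proof}

Let $D=A$ if $Q=0$ and $D=B$ if $Q=1$. Thus $B$ vanishes to the left of $J$ and $D$ vanishes to the right. Although $V$ is unbounded at the ends of $J$, no boundary terms arise there. This is shown in Lemma \ref{boundary} in the Appendix.

\begin{corr}\label{tails}
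If $V$ is nonnegative and nonincreasing on $(x_-,x_1]$, then $L>2VB$ at $x_1$. If $(-1)^QV$ is nonnegative and nondecreasing on $[x_2,x_+)$, then $K-L>2|V|D$ at $x_2$.
\end{corr}

\begin{proof}
On the left, apply Lemma \ref{mono} with $(f,g)=(V,0)$. Then $G=L-2VB$, which tends to $0$ at $x_-$ by Lemma \ref{boundary}. On the right take $(f,g)=(0,V)$ if $Q=0$ and $(f,g)=(V,0)$ if $Q=1$. In both cases $G=L+2|V|D$, which tends to $K$ at $x_+$.
\end{proof}

\section{Main Results}

We now prove that $K>0$ for several classes of potentials. We begin with kinks, where the result is known, and continue with charge $0$. The last two subsections treat potentials that are not admissible.

\subsection{Topological charge $Q=\pm1$}

\begin{thm}[Bronski and Johnson]\label{kink}
If $u$ is nondecreasing with $Q=1$, then $K>0$ for every eigenfunction. Hence (P1) and (P2) hold.
\end{thm}

\begin{proof}
Apply Corollary \ref{tails} at a point $x_1=x_2$ where $u=\pi$. It gives $K>L(x_1)>0$. Now use Lemma \ref{krein}.
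\end{proof}

The case $Q=-1$ follows on replacing $u$ by $-u$.

\subsection{Topological charge $Q=0$}

\begin{thm}\label{breather}
If $u\ge0$ is admissible with $Q=0$, then $K>0$ for every eigenfunction. Hence (P1) and (P2) hold.
\end{thm}

\begin{proof}
Take $f$ and $g$ as in \eqref{split}. By Lemma \ref{mono}, $G=L-2fB+2gA$ is strictly increasing on all of $J$. As $x\to x_-$ we have $L\to0$ and, by Lemma \ref{boundary}, $fB\to0$. Since $gA\ge0$, this gives $\lim_{x\to x_-}G\ge0$. As $x\to x_+$ we have $L\to K$ and $gA\to0$. Since $fB\ge0$, this gives $\lim_{x\to x_+}G\le K$. Therefore $K>0$.
\end{proof}

\begin{rem}
For a single hump, \cite{BJ} proves directly that the signature is definite up to height $\pi/2$, and reaches greater heights by a homotopy argument. The proof above covers all heights up to and including $\pi$.
\end{rem}

\begin{rem}\label{velocity}
Let $u$ be admissible and $u_t=2\mu\sin(u/2)$ with $\mu\in\RM$; compare the explicit family in \cite{BM}. Then every eigenvalue lies on the unit circle or on the imaginary axis. Indeed, $c$ is now replaced by $c+i\mu$ in the first equation of \eqref{sys} and by $c-i\mu$ in the second. Put $\tilde c^2=c^2+\mu^2$ and $\gamma=\sqrt{1+\mu^2}$, so that $s^2+\tilde c^2=\gamma^2$. If $\tilde c=0$ then $s=\gamma$. Otherwise, rescaling $y_2$ and $x$ turns the system into \eqref{sys} for $u_\gamma$, with parameters $(s/\gamma,\tilde c/\gamma)$. In either case $s$ is real, that is, $\epsilon\nu=0$.
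\end{rem}

\subsection{Bounds on the Discrete Spectrum for Heights Between $\pi$ and $2\pi$}

A hump of height greater than $\pi$ is not admissible. Its eigenvalues can nevertheless leave the circle only near the real axis.

\begin{thm}\label{sector}
Let $Q=0$ and $0<\delta<\pi/2$. Suppose that $u$ is nondecreasing on $(-\infty,x_1]$ and nonincreasing on $[x_2,\infty)$, that $u(x_1)=u(x_2)=\pi$, and that $\pi\le u\le\pi+2\delta$ on $[x_1,x_2]$. Then every eigenvalue with $\delta\le\arg z\le\pi-\delta$ lies on the unit circle and is simple.
\end{thm}

\begin{proof}
Corollary \ref{tails} gives $L(x_1)>0$ and $K>L(x_2)$. On $[x_1,x_2]$ we have $S\ge\cos\delta$ and $|C|\le\sin\delta$. Since $2|X|\le N$,
\[
L'\ge N\cosh\beta\,(\sin\alpha\cos\delta-|\cos\alpha|\sin\delta)\ge0
\]
there. Hence $K>0$.
\end{proof}

\begin{examples}\label{box}
Let $u=\pi+2\delta$ on an interval of length $l$, and $u=0$ elsewhere. With $\kappa^2=s^2-\cos^2\delta$, the eigenvalue condition is
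\[
\cosh\frac{\kappa l}2-\frac{s\sin\delta}{\kappa}\sinh\frac{\kappa l}2=0 .
\]
Put $s=2k/l$. As $l\to0$ the left side converges locally uniformly in $k$ to $\cosh k-\sin\delta\sinh k$, which vanishes at $k=\artanh(\sin\delta)+i\pi/2$. By Hurwitz's theorem, for small $l$ there is an eigenvalue off the unit circle, and
\[
\tan\arg z\to\frac2\pi\artanh(\sin\delta)\qquad\text{as }l\to0 .
\]
By Lemma \ref{jost} this eigenvalue persists when the box is replaced by a nearby smooth hump of the same height. So for small $\delta$, the angle in Theorem \ref{sector} cannot be improved by a factor better than $2/\pi+o(1)$.
\end{examples}

\subsection{Wide Potentials}

The potentials in Example \ref{box} are narrow and steep. For wide potentials the whole range of values $(0,2\pi)$ is allowed, and monotonicity is needed only in the tails.

\begin{thm}\label{wide}
Let $u\in C^1(\RM)$ have one cell and be monotone near each end of $J$. Then there is an $\ell_0$ such that for $\ell>\ell_0$ every eigenfunction of $u_\ell$ has $K>0$. Hence $u_\ell$ satisfies (P1) and (P2).
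\end{thm}

\begin{proof}
Choose $\xi_1<\xi_2$ in $J$ so close to the ends that Corollary \ref{tails} applies to $u$ at $\xi_1$ and $\xi_2$, and that $v:=V(\xi_1)>0$. Let $p=V'/S$, computed for $u$. This is a continuous function on $[\xi_1,\xi_2]$. From now on all other quantities refer to $u_\ell$, and $x_j=\ell\xi_j$. The letter $M$ denotes constants that depend only on $u,\xi_1,\xi_2$.

Suppose that some eigenfunction has $K\le0$. Put
\[
P=L+VZ,\qquad w=(1+\epsilon^2V^2)^{-1/2},\qquad w_1=w(x_1),\qquad N_1=N(x_1).
\]
By Corollary \ref{tails}, $P>VN$ at $x_1$ and $P<K-|V|N<0$ at $x_2$. Therefore
\begin{equation}\label{drop}
\int_{x_1}^{x_2}(wP)'\,dx<-v\,w_1N_1 .
\end{equation}
On the other hand $P'=\sigma RN+V'Z$ by \eqref{key}, and $w'=-\epsilon^2VV'w^3$. With $T$ as in \eqref{osc}, this gives the exact identity
\begin{equation}\label{adiabatic}
(wP)'=\sigma wRN+w^3V'T .
\end{equation}
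The first term is positive. We show that the second cannot account for \eqref{drop}. In effect, $wP$ is an adiabatic invariant corrected by a term of favorable sign.

By the Cauchy-Schwarz inequality $|T|\le N/w$. On $[x_1,x_2]$ we have $|V'|\le M/\ell$, $R\ge1/M$ and $w\le1$. If $\sigma R\ge|V'|$ throughout this interval, then \eqref{adiabatic} is nonnegative, contrary to \eqref{drop}. Hence $\sigma\le M/\ell$. It follows that $|\nu|\ge1/2$ for large $\ell$, and from \eqref{basic} that $N\le MN_1$ on $[x_1,x_2]$. On this interval we also have
\begin{equation}\label{wbounds}
w\le Mw_1,\qquad|\epsilon|w\le M,
\end{equation}
because $|\epsilon|<1$. Consequently $|w'|\le|\epsilon|w^2|V'|\le Mw_1/\ell$.

Given $\gamma>0$, write $p=p_1+p_2$ with $p_1\in C^1[\xi_1,\xi_2]$ and $|p_2|\le\gamma$. Since $V'=\ell^{-1}S\,p(x/\ell)$, equation \eqref{osc} gives
\[
\int_{x_1}^{x_2}w^3V'T\,dx
=\frac2{\nu\ell}\int_{x_1}^{x_2}w^3p_1(x/\ell)X'\,dx
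+\frac1\ell\int_{x_1}^{x_2}w^3p_2(x/\ell)ST\,dx .
\]
The last term is at most $M\gamma w_1N_1$ in absolute value. In the other term we integrate by parts and use $2|X|\le MN_1$. This bounds it by $M_\gamma w_1N_1/\ell$, where $M_\gamma$ depends also on $p_1$. Comparing with \eqref{drop} and \eqref{adiabatic}, we obtain
\[
v<M\gamma+M_\gamma/\ell .
\]
No constant here depends on the eigenvalue. Fixing $\gamma=v/(2M)$ gives a contradiction for all large $\ell$.
\end{proof}

\section{Counting Eigenvalues}

We first obtain the count (P3) from the sign of $\dot\Delta$. We then show that for an inadmissible shape $\Delta$ can be made to cross a level in the wrong direction, and that this destroys all three conclusions. We write $\Delta_\ell$ for the function $\Delta$ of the dilated potential. By Lemma \ref{jost}, $\Delta_\ell(\theta)$ is jointly continuous for $\ell\ge0$ and $0\le\theta\le\pi/2$, with $\Delta_0\equiv0$.

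\subsection{The Exact Count}

\begin{thm}\label{count}
Every admissible potential satisfies (P3). So does $u_\ell$ for $\ell>\ell_0$ in the setting of Theorem \ref{wide}.
\end{thm}

\begin{proof}
We may assume that the potential is nonnegative, so $I>0$. In both cases $K>0$ for every eigenfunction, of the potential and of all its nearby dilations. By Lemma \ref{krein} all the eigenvalues lie on the circle, and $\dot\Delta<0$ whenever $\Delta$ meets a level in $(0,\pi/2]$. So each level is met at most once in this interval, and $\Delta$ is above the level before that point and below it afterwards.

By \eqref{ends}, each level in $(0,I/2)$ is met exactly once, and no level below $0$ or above $I/2$ is met. If $Q$ is odd, the level $0$ is met at $\theta=\pi/2$, which is $z=i$.

Suppose that $\lambda=I/2$ is a level and is met in $(0,\pi/2]$. Then $\Delta(\theta_0)>\lambda$ for some $\theta_0$. For $\ell$ slightly less than $1$ we have $\Delta_\ell(0)=\ell\lambda<\lambda<\Delta_\ell(\theta_0)$. Thus $\Delta_\ell$ meets a level above $\Delta_\ell(0)$, which we have just excluded.

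Reflecting across the imaginary axis, we find one eigenvalue for each level in $(-I/2,I/2)$. The number of these is $\mathcal N(u)$.
\end{proof}

\subsection{Necessity of Admissibility}

The next lemma produces a collision of eigenvalues of opposite signature. Reading such collisions from the graph of a real function is a familiar device in Krein theory; see \cite{KM}.

\begin{lem}\label{collision}
Let $u$ be a potential. Suppose that there are a level $\lambda>0$ and a point $\theta_0\in(0,\pi/2)$ with
\begin{equation}\label{over}
\Delta(0)<\lambda<\Delta(\theta_0).
\end{equation}
Let $\ell_*\in(0,1)$ be the least $\ell$ for which $\max_{[0,\pi/2]}\Delta_\ell=\lambda$. Then
\begin{itemize}
\item[(a)] $u$ has at least $\mathcal N(u)+4$ eigenvalues on the upper half of the unit circle;
\item[(b)] $u_{\ell_*}$ has a multiple eigenvalue on the unit circle;
\item[(c)] $u_\ell$ has eigenvalues off the unit circle for all $\ell<\ell_*$ sufficiently close to $\ell_*$.
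\end{itemize}
\end{lem}

\begin{proof}
By \eqref{ends}, $\Delta$ meets every level strictly between $0$ and $I/2$ in $(0,\pi/2)$. It also meets $\lambda$, which is not one of these, at least twice. If $Q$ is odd, $z=i$ is an eigenvalue too. Reflection gives (a).

The number $\ell_*$ exists by continuity. We have $\Delta_{\ell_*}(0)=\ell_*\Delta(0)<\lambda$ and $\Delta_{\ell_*}(\pi/2)=0<\lambda$. So the maximum $\lambda$ is attained at an interior point $\theta_*$, where $\dot\Delta_{\ell_*}=0$. This proves (b).

The function $E$ of $u_{\ell_*}$ is not identically zero, because $\Delta_{\ell_*}$ is not constant. Fix a small disc about $\theta_*$. For $\ell<\ell_*$ close to $\ell_*$, the function $E$ of $u_\ell$ has zeros in this disc, by Hurwitz's theorem. None of them is real, since $\lambda-\pi<\Delta_\ell<\lambda$ at the real points of the disc. This proves (c).
\end{proof}

We can now prove the main theorem.

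\begin{thm}\label{main}
For a potential $u$, of any topological charge, the following are equivalent.
\begin{itemize}
\item[(0)] $u$ is admissible.
\item[(1)] For every reparametrization of $u$, all the eigenvalues lie on the unit circle.
\item[(2)] For every reparametrization of $u$, all the eigenvalues are simple.
\item[(3)] Every reparametrization $u\circ h$ has exactly $\mathcal N(u\circ h)$ eigenvalues in the upper half plane.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{structure} and Theorems \ref{kink}, \ref{breather} and \ref{count}, statement (0) implies the other three. Suppose that $u$ is not admissible. By Lemma \ref{collision}, it is enough to find a reparametrization that satisfies \eqref{over}.

\emph{Reduction to step functions.} Given points $x_1<\dots<x_n$ and lengths $l_1,\dots,l_n>0$ with sum $a$, divide $(-a,0)$ into consecutive intervals of these lengths. Let $\tilde u$ equal $u(x_j)$ on the $j$th interval, $0$ for $x<-a$, and $2\pi Q$ for $x>0$. Choose smooth increasing diffeomorphisms $h_m$ with
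\[
h_m(x)=x_1-1+m(x+a)\ \text{ for }x\le-a,\qquad h_m(x)=x_n+1+mx\ \text{ for }x\ge0,
\]
and with $h_m\to x_j$ pointwise inside the $j$th interval. The coefficients $C,S$ of $u\circ h_m$ differ from those of $\tilde u$ by $o(1)$ in $L^1$. This follows from bounded convergence on $(-a,0)$, while the two half lines contribute $O(1/m)$. By Lemma \ref{jost}, it therefore suffices to find a step function $\tilde u$ that satisfies \eqref{over}. For $\tilde u$, the number $\Delta(\theta)$ is the value at $x=0$ of the solution of \eqref{prufer} with $\eta(-a)=0$.

\emph{Case 1: $S$ does not change sign.} Replacing $u$ by $-u$ if necessary, we have $S\ge0$, and so $0\le u\le2\pi$ by continuity. Take points $x_1<\dots<x_n$ that violate \eqref{alt}, and let $l_j=\pi/S(x_j)$. At $\theta=0$ we have $\eta'=S/2$, so $\eta$ runs from $(j-1)\pi/2$ to $j\pi/2$ on the $j$th interval. Thus $\Delta(0)=n\pi/2=:\lambda$. This is a level, since $n\not\equiv Q$ (mod 2). Differentiating \eqref{prufer} at $\theta=0$ gives $\dot\eta'=-\frac12C\sin2\eta$, and hence
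\[
\dot\Delta(0)=-\sum_{j=1}^nV(x_j)\int_{(j-1)\pi/2}^{j\pi/2}\sin2\eta\,d\eta
=-\sum_{j=1}^n(-1)^{j-1}V(x_j)>0 .
\]
So $\Delta(\theta_0)>\lambda$ for some small $\theta_0>0$. Shortening the intervals slightly preserves this inequality and makes $\Delta(0)<\lambda$.

\emph{Case 2: $S$ takes both signs.} Choose a point $x'$ and an angle $\theta_0\in(0,\pi/2)$ with $\sin\theta_0<S(x')$. By continuity there is a point $x''$ with $-\sin\theta_0<S(x'')<0$. Use these two points, in the order in which they occur.

Let $\theta=\theta_0$. On the step with value $u(x')$ we have $cS>s|C|$, so the right side of \eqref{prufer} has a positive lower bound. Make this step so long that $\eta$ increases along it by more than $3\pi$, whatever its initial value. On the other step $c|S|<s|C|$, so \eqref{prufer} has a $\pi$-periodic set of equilibria. Along this step $\eta$ changes by less than $\pi$, whatever its length, and we choose the length so that $I=0$. Then $\Delta(0)=0$ and $\Delta(\theta_0)>2\pi$. So \eqref{over} holds with the level $\lambda\in(0,\pi]$.
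\end{proof}

\begin{corr}
Every single hump of height greater than $\pi$ has a reparametrization with eigenvalues off the unit circle, one with a multiple eigenvalue, and one that violates (P3). The same is true of every non-monotone potential of charge $\pm1$, and of every potential with $|Q|\ge2$.
\end{corr}

Lemma \ref{collision} also shows that the bound $2\pi$ in Theorem \ref{wide} cannot be raised.

\begin{prop}\label{twopi}
For every $u_0\in(2\pi,3\pi)$ there is a smooth single hump $u$ of height $u_0$ such that $u_\ell$ has eigenvalues off the unit circle for arbitrarily large $\ell$.
\end{prop}

\begin{proof}
Take $u$ with compact support in $(-\infty,0)$, staying near its maximum for so long that $I\le0$. Since $\min S=\sin(u_0/2)>-1$, we can fix $\theta_0\in(0,\pi/2)$ with $\sin\theta_0>|\min S|$. The support of $u_\ell$ splits into two intervals on which $S\ge\sin\theta_0$ and three on which $|S|\le\sin\theta_0$.

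Let $\theta=\theta_0$. On the first two intervals $\eta'\ge\frac12(cS-s|C|)\ge0$, and $\eta$ gains at least a fixed positive multiple of $\ell$. On each of the other three, $C$ has constant sign and $c|S|\le s|C|$. There the constants $\eta$ with $\sin2\eta=-\operatorname{sign}C$ are subsolutions of \eqref{prufer}, so $\eta$ loses at most $\pi$. Hence $\Delta_\ell(\theta_0)\to\infty$ as $\ell\to\infty$, while $\Delta_\ell(0)\le0$.

Lemma \ref{collision} thus applies, for every level $\lambda>0$, to a large dilation of $u$. It gives eigenvalues off the circle just before the first $\ell$ at which $\max\Delta_\ell=\lambda$. By continuity of $\Delta_\ell$, this $\ell$ tends to infinity with $\lambda$.
\end{proof}

\subsection{The Zakharov-Shabat Problem}

Let $q\not\equiv0$ be real, continuous and integrable, with $q(\pm\infty)=0$. Consider the following properties of the eigenvalues of \eqref{zs} in the upper half plane.
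\begin{itemize}
\item[(Z1)] They are all imaginary.
\item[(Z2)] They are all simple.
\item[(Z3)] Their number is $\#\{j\ge1:(j-\frac12)\pi<|\int q\,dx|\}$.
\end{itemize}

\begin{thm}\label{zsthm}
(a) Each of (Z1), (Z2), (Z3) holds for all reparametrizations of $q$ if and only if $\{q\ne0\}$ is an interval on which $1/|q|$ is the sum of a nonnegative nonincreasing function and a nonnegative nondecreasing function.

(b) Let $q\in C^1(\RM)$, and suppose that $\{q\ne0\}$ is an interval and that $q$ is monotone near each of its ends. Then $q(\hbar x)$ satisfies (Z1), (Z2) and (Z3) for all sufficiently small $\hbar>0$.
\end{thm}

\begin{proof}
With $y=(v_1,-v_2)^T$, system \eqref{zs} is \eqref{sys} with $s=-2i\zeta$, $c=C=1$ and $S=2q$. We take $Q=0$ and use $s$ in place of $\theta$ as the spectral parameter. Put
\[
s=\sigma+i\epsilon,\qquad\nu=1,\qquad L=\int_{-\infty}^x2X\,dx,
\]
and, when $q\ge0$, put $J=\{q>0\}$ and $R=V=1/S$. The equations \eqref{flux} are replaced by
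\[
N'=\sigma Z,\qquad Z'=\sigma N-2SX,\qquad2X'=SZ+2\epsilon Y,\qquad2Y'=-2\epsilon X .
\]
So \eqref{basic}, \eqref{key} and \eqref{osc} hold as written. For real $s$ we have \eqref{prufer} and $\det(y,\partial_sy)'=-X$, so Lemma \ref{krein} holds with the imaginary $\zeta$-axis in place of the circle. By the proof of Lemma \ref{structure}, the condition in (a) is equivalent to \eqref{alt} for $q$ or $-q$. The preceding proofs now apply with four changes.

First, $\rho=2\sigma V\min(A,B)$ may have zeros. Its integral over any subinterval of $J$ is still positive, which is all that Lemma \ref{mono} needs. For otherwise one component of $y$ would vanish on an interval where $S\ne0$, and then so would the other.

Second, $\epsilon$ is no longer bounded. The bounds \eqref{wbounds} still hold, because $V$ now lies between two positive constants on $[x_1,x_2]$.

Third, the range $0\le\theta\le\pi/2$ is replaced by $0\le s\le s_1$, for a fixed $s_1>\sup|S|$. For $s\ge s_1$, equation \eqref{prufer} keeps $|\eta^-|<\pi/4$ and $|\eta^+-\pi/2|<\pi/4$, so $|\Delta(s)|<\pi/2$. This holds for all the reparametrizations and step functions used above, and it takes the place of $\Delta(\pi/2)=0$. The reflection step is omitted in Theorem \ref{count} and in Lemma \ref{collision}(a).

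Fourth, in Case 2 of Theorem \ref{main} we choose $s_0>0$ with $-s_0<S(x'')<0<s_0<S(x')$.

Theorem \ref{main} now gives (a). Theorems \ref{wide} and \ref{count}, with $\ell=1/\hbar$, give (b).
\end{proof}

\begin{rem}
For positive $q$ with finitely many extrema, the condition in (a) is $\sum_{\rm minima}1/q\le\sum_{\rm maxima}1/q$. Thus two humps of equal height are allowed exactly when the dip between them is at least half as high as they are. In (b), rescaling $x$ turns \eqref{zs} for $q(\hbar x)$ into the semiclassical problem for $q$, in which $d/dx$ is replaced by $\hbar\,d/dx$. So (b) proves the conjecture of \cite{HK} for every positive, integrable $C^1$ potential with finitely many humps. Neither analyticity nor symmetry is required, and eigenvalues near $\zeta=0$ are included.
\end{rem}

\section{Conclusions}

For stationary data, the alternating inequality \eqref{alt} characterizes the shapes whose eigenvalues always lie on the unit circle. It also characterizes the shapes whose eigenvalues are always simple, and those for which $\int\sin(u/2)\,dx$ always gives their number. This confirms the expectation of \cite{BJ} for kinks. For single humps there are two sharp thresholds: $\pi$ if the conclusions are to hold for all humps of a given height, and $2\pi$ if they are to hold for sufficiently wide dilations. The second may account for the numerical observations in \cite{BJ}.

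Theorem \ref{main} classifies shapes and not individual potentials. An inadmissible potential may well have all its eigenvalues on the circle, as Theorem \ref{wide} shows. We have not determined the optimal angle in Theorem \ref{sector}; it lies between $\arctan(\frac2\pi\artanh\sin\delta)$ and $\delta$. Nor have we treated wide humps of height exactly $2\pi$.

\section{Appendix}

Here we record the facts about Jost solutions and boundary terms that were used above. Let $C_\infty=1$ for $x<0$ and $C_\infty=(-1)^Q$ for $x>0$. For a potential $u$ we have $C-C_\infty\in L^1$, since $1-|C|\le S^2$.

\begin{lem}\label{jost}
Let $C,S$ be bounded real functions with $C-C_\infty,\ S\in L^1(\RM)$, and let $\RE s\ge0$. Then the Jost solutions of \eqref{sys} exist. The functions $E$ and, for real $s$ and $c$, $\Delta$ are jointly continuous in $(s,c)$ and in $(C-C_\infty,S)\in L^1\times L^1$. For $\RE s>0$, the function $E$ is analytic in the spectral parameter and its zeros are the eigenvalues. Moreover $y^\pm$ and their derivatives with respect to that parameter decay exponentially at $\pm\infty$.
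\end{lem}

\begin{proof}
For $x\le0$, the function $m=e^{-sx/2}y^-$ is determined by
\begin{align*}
m_1(x)&=1+\frac12\int_{-\infty}^x\big(s(C-1)m_1-cSm_2\big)\,dt,\\
m_2(x)&=\frac12\int_{-\infty}^xe^{-s(x-t)}\big(cSm_1-s(C-1)m_2\big)\,dt .
\end{align*}
The kernel is dominated by the integrable function $|s||C-1|+|c||S|$. So the Neumann series converges uniformly on $(-\infty,0]$, locally uniformly in the data. Each term is continuous in the data with respect to the supremum norm, and is analytic for $\RE s>0$. In the real case $m$ never vanishes and tends to $(1,0)^T$, so its argument is continuous in the data as well. Cauchy's estimate gives the decay of the derivative. The solution $y^+$ is treated in the same way.

Finally, two independent solutions have a constant nonzero determinant, so they cannot both be square integrable on a half line. Hence an eigenfunction is a multiple of both $y^-$ and $y^+$.
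\end{proof}

Dilation acts continuously on $(C-C_\infty,S)$ in $L^1\times L^1$, and this pair tends to zero as $\ell\to0$. This gives the continuity of $\Delta_\ell$ used in Section 5.

\begin{lem}\label{boundary}
Let $u$ have one cell and let $y$ be an eigenfunction. Suppose that near an end of $J$ a function $F$ satisfies $0\le F\le|V|$ and does not decrease as that end is approached. Then $FB\to0$ if the end is $x_-$, and $FD\to0$ if it is $x_+$.
\end{lem}

\begin{proof}
Near $x_-$ we have $C>0$ and $y_2\to0$. Variation of constants in the second equation of \eqref{sys} gives
\[
|y_2(x)|\le\frac{|c|}2\int_{x_-}^xS(t)|y_1(t)|\,dt .
\]
For $t\le x$ we have $F(x)S(t)\le F(t)S(t)\le1$. Since $y\in L^1$,
\[
F(x)|y_2(x)|\le\frac{|c|}2\int_{x_-}^x|y_1|\,dt\to0 ,
\]
and so $FB\to0$. At $x_+$ we integrate backwards in the same way. We use the equation for $y_1$ if $Q=0$, where $C>0$ near $x_+$, and the equation for $y_2$ if $Q=1$, where $C<0$ near $x_+$.
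\end{proof}

\end{document}
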